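\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}

\title{Bit-Optimal Streaming Low-Rank Approximation\\ and the Price of Determinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a summary of a dataset takes more bits to maintain over a stream than to store offline. For $(1+\eps)$-approximate rank-$k$ approximation of an $n\times d$ matrix whose rows arrive one at a time, we determine the answer up to constant factors. The randomized one-pass complexity is $\Theta(dk/\eps+dk\log n)$ bits, which is also the offline size of a projection-cost preserving sketch. The deterministic complexity is $\Theta((dk/\eps)\log n)$ bits, so Frequent Directions is optimal among deterministic algorithms. This closes, in both models, the word-size gap left by Woodruff's 2014 lower bound.

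The deterministic bound follows from a general theorem: approximating the average of $T$ vectors in $\R^D$ to constant Euclidean accuracy requires $\Omega(D\log T)$ bits. The same theorem gives deterministic lower bounds of $\Omega((dk/\eps^2)\log n)$ bits for $(k,z)$-clustering and $\Omega(d^{p/2+1}\log n)$ bits for $L_p$ subspace embeddings with $p>2$. For all three problems, deterministic streaming therefore costs more than offline storage.
\end{abstract}

\section{Introduction}
Algorithms for massive datasets often see each item once and keep only a short summary. The streaming model isolates this constraint, and its basic question is how much memory the summary needs. There is a natural benchmark. Even an algorithm that sees the whole dataset must spend some number of bits on a summary that answers the same queries. We call this number the \emph{offline size}.

\paragraph{Efficient encodings.}
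The classical merge-and-reduce method exceeds the offline size by a power of $\log n$. Cohen-Addad, Woodruff and Zhou~\cite{CWZ23} reduced the overhead for clustering to a power of $\log\log n$. Wang, Woodruff, Xie and Zhou~\cite{WWXZ26} then studied clustering, $L_p$ subspace embeddings and projection-cost preserving sketches. They store a coarse summary in high precision and the remaining detail in low precision. For the first two problems, their number of memory \emph{words} is independent of $n$. They take this as evidence that streaming has no inherent overhead. Their algorithms are randomized, and a word has $\Theta(\log n)$ bits.

\paragraph{Words and bits.}
Counting words leaves room for a $\log n$ separation, and exactly this factor has been unresolved for low-rank approximation. The deterministic Frequent Directions algorithm~\cite{Lib13,GP14,GLPW16} uses $O(dk/\eps)$ words. Woodruff~\cite{Woo14} proved that $\Omega(dk/\eps)$ bits are necessary. This leads to the following question.
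\begin{center}
How many \emph{bits} does it take to maintain a summary over a stream,\\ compared with storing it offline?
\end{center}

\subsection{Our Contributions}
We answer the question up to constants for low-rank approximation. Randomized streaming has no overhead, while deterministic streaming pays a full word for each offline bit in the $dk/\eps$ term. We then show that determinism has a price for the other two problems of~\cite{WWXZ26} as well.

\paragraph{Low-rank approximation and projection-cost preservation.}
For $A\in\R^{n\times d}$, let $\tail(A)=\|A-A_k\|_F^2$, where $A_k$ is a best rank-$k$ approximation. We consider three problems.
\begin{itemize}
\item \emph{Covariance sketch:} output $\widehat\Sigma$ with $\|A^\top A-\widehat\Sigma\|\le(\eps/k)\tail(A)$ in operator norm.
\item \emph{Projection-cost preservation (PCP)}~\cite{CEMMP15}: output a data structure that estimates $\|A-AP\|_F^2$ within a factor $1\pm\eps$ for every rank-$k$ orthogonal projection $P$.
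\item \emph{Low-rank approximation:} output a rank-$k$ orthogonal projection $P$ with $\|A-AP\|_F^2\le(1+\eps)\tail(A)$.
\end{itemize}

\begin{theorem}[Summary of Theorems~\ref{thm:lralb} and~\ref{thm:lraub}]\label{thm:main}
Let $\eps$ be smaller than an absolute constant, and let $k/\eps\le d\le\sqrt n$. Consider matrices with integer entries bounded by $\poly(n)$ and with $\tail(A)\ge1/\poly(n)$. For each of the three problems, the one-pass space complexity in bits is
\[
\Theta\Big(\frac{dk}{\eps}+dk\log n\Big)\quad\text{with randomness},\qquad
\Theta\Big(\frac{dk}{\eps}\log n\Big)\quad\text{without it}.
\]
For covariance sketches and PCP, the first quantity is also the offline size.
\end{theorem}

Table~\ref{tab:lra} compares this with earlier work. The sketch of~\cite{WWXZ26} consists of rounded input rows, whereas ours, like Frequent Directions, need not.

\begin{table}[ht]
\centering\small
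\begin{tabular}{|l|l|l|}\hline
Result & Model & Space\\\hline\hline
Efficient encodings \cite{WWXZ26} & randomized & $\tilde O(dk/\eps^2)+(k^2/\eps^2)\poly(\log\frac1\eps,\log\log n)$ words\\\hline
Frequent Directions \cite{GLPW16} & deterministic & $O((dk/\eps)\log n)$ bits\\\hline
Lower bound \cite{Woo14} & randomized & $\Omega(dk/\eps)$ bits\\\hline\hline
Theorem~\ref{thm:main} & randomized & $\Theta(dk/\eps+dk\log n)$ bits\\\hline
Theorem~\ref{thm:main} & deterministic & $\Theta((dk/\eps)\log n)$ bits\\\hline
\end{tabular}
\caption{Low-rank approximation and PCP in row-arrival streams.}\label{tab:lra}
\end{table}

\paragraph{$(k,z)$-clustering.}
For a multiset $X\subset[\Delta]^d$ and a set $C$ of at most $k$ centers, let $\cost(X,C)=\sum_{x\in X}\min_{c\in C}\|x-c\|_2^z$. A \emph{clustering sketch}, such as a coreset, estimates $\cost(X,C)$ within $1\pm\eps$ for all $C\subset\R^d$.

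\begin{theorem}[Informal version of Theorem~\ref{thm:cluster}]
For $k\ge2$, $d\ge1/\eps^2$ and $n\ge(k/\eps^2)^2$, maintaining a clustering sketch deterministically requires $\Omega((dk/\eps^2)\log n)$ bits.
\end{theorem}

A lower bound of $\Omega(dk/\eps^2)$ bits was known in suitable parameter ranges~\cite{ZTHH24}. The randomized algorithm of~\cite{WWXZ26} uses $O(dk\log(n\Delta))+\poly(d,k,1/\eps,\log\log(n\Delta))$ bits. Its distinguishing feature is that $1/\eps$ does not multiply $\log n$. Our theorem shows that no deterministic algorithm has this feature.

\paragraph{Subspace embeddings.}
An \emph{$L_p$ subspace sketch}, such as a subspace embedding, estimates $\|Ax\|_p^p$ within $1\pm\eps$ for all $x\in\R^d$.

\begin{theorem}[Informal version of Theorem~\ref{thm:lp}]
For $p>2$, a small constant $\eps$ and $n\ge d^p$, maintaining an $L_p$ subspace sketch deterministically requires $\Omega(d^{p/2+1}\log n)$ bits.
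\end{theorem}

The previous lower bound was $\Omega(d^{p/2+1})$ bits~\cite{LWW21}. Offline, $O(d^{p/2})$ rows suffice~\cite{PT26,DK26}. Rounding them in a well-conditioned basis takes $O(d^{p/2+1}\log d+d^2\log n)$ bits, so we again obtain a separation for long streams.

\paragraph{Scope.}
We do not prove matching deterministic upper bounds for clustering or for subspace embeddings. Throughout, space means the memory retained between updates. Our algorithm expands its encodings while processing an update, as do those of~\cite{WWXZ26}, and we do not charge for this scratch space.

\subsection{Technical Overview}
\paragraph{A lower bound for averaging.}
Each of our problems contains the task of approximating an average of vectors. A single deterministic counter needs $\Omega(\log T)$ bits on $T$ updates~\cite{ABJ22}. Wang~\cite{Wan25} extended this to many counters and deduced that the Misra--Gries algorithm is optimal. That result requires every counter to be accurate. We have only a Euclidean guarantee, and it is not enough to show that each coordinate can be wrong on \emph{some} stream. A single stream must be wrong on many coordinates at once.

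We place independent Gaussian vectors at the nodes of a binary tree of depth $L=\log_2T$. The input at a leaf is the normalized sum along its path. At any time, the vectors of about $L/2$ completed subtrees compete for memory. An algorithm with $o(DL)$ bits must therefore forget most of them. Adding information over time scales is an idea from~\cite{BGW20,BZ25}.

The new step makes these losses add up in one direction. By Talagrand's transportation inequality, a forgotten vector can be resampled close to a fresh Gaussian without changing the states at the two ends of its parent's time interval. We resample the tree from the top down, using the \emph{same} fresh Gaussian at all nodes of the same depth. The resulting stream is highly atypical. However, each root-to-leaf path retains its original distribution, and this suffices for the stream to reach the original final state. Its average is strongly correlated with the sum of the fresh Gaussians, while the original average is independent of that sum.

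\paragraph{A bit-optimal sketch.}
We run Frequent Directions with only $2k$ rows in high precision. The part it discards has trace at most $2\tail(A)$. It remains to sketch this part with error $1/\ell$ times its trace, where $\ell\approx k/\eps$, in $O(d\ell)$ bits. This follows the split into head and tail in~\cite{WWXZ26}.

We use a merge tree with geometrically decreasing capacities, as in the quantile sketch of~\cite{KLL16}. Each merge keeps the large eigenvalues and replaces the rest by an unbiased estimate, in the spirit of~\cite{HLZZ21}. The usual matrix concentration inequalities would lose a logarithm of the dimension. We instead mix eigenvectors with random signs, and prove a bound that has no dimension factor. Nodes at depth $j$ then need $O(j+1)$ bits per entry on average, which their decreasing capacities absorb.

\subsection{Preliminaries}
We write $|x|$ for the Euclidean norm and $\|X\|$ for the operator norm. A bar denotes an average over time. A streaming algorithm with $S$ bits has at most $2^S$ states between updates, and its transitions may depend on the time. Randomized algorithms succeed with probability $0.9$. Information is measured in nats.

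\begin{fact}[Talagrand~\cite{Tal96}]\label{f:tal}
Every probability measure $\nu$ on $\R^D$ has a coupling of $\theta\sim\nu$ and $\xi\sim N(0,I)$ with $\E|\theta-\xi|^2\le2\,\mathrm{KL}(\nu\,\|\,N(0,I))$. The coupling can be chosen measurably in $\nu$.
\end{fact}

\begin{fact}[See~\cite{LT91,Ver18}]\label{f:gauss}
Let $G$ be an $m\times s$ standard Gaussian matrix.
\begin{enumerate}
\item (Chevet.) For $p\ge2$, $\E\|G\|_{2\to p}\le\sqrt s+\sqrt p\,m^{1/p}$. For any matrix $R$, $\E\|RG\|\le\|R\|_F+\sqrt s\,\|R\|$.
\item An $m\times s$ matrix with independent mean-zero entries in $[-1,1]$ has expected norm $O(\sqrt m+\sqrt s)$.
\item (Decoupling.) For independent random signs $\sigma_i,\sigma_i'$ and elements $v_{ij}$ of a normed space,
$\E\|\sum_{i\ne j}\sigma_i\sigma_jv_{ij}\|\le4\,\E\|\sum_{i,j}\sigma_i\sigma'_jv_{ij}\|$.
\end{enumerate}
\end{fact}

We also use the contraction principle, Gaussian concentration and the Sudakov--Fernique inequality~\cite{LT91}.

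\section{A Framework for Deterministic Lower Bounds}
Let $\|\cdot\|_*$ be any norm on $\R^{D_0}$, let $g\sim N(0,I_{D_0})$, and define
\[
\mathcal K=\{v\in\Z^{D_0}:\|v\|_*\le C_0\,\E\|g\|_*\},\qquad C_0=16\cdot10^5 .
\]

\begin{theorem}[Deterministic averaging]\label{thm:avg}
Let $D=bD_0$ and $T=2^L$, where $b,L\ge1$ are integers. Suppose a deterministic algorithm reads $T$ vectors from $\mathcal K^b\subset\Z^D$ using $S\le DL/64$ bits. Then two input sequences lead to the same final state and have averages at Euclidean distance at least $\sqrt D$.
\end{theorem}

We first treat algorithms that read real vectors and have measurable transitions.

\paragraph{The input distribution.}
Take the complete binary tree with leaves $1,\dots,T$. A node $v$ covers a time interval $(\alpha_v,\beta_v]$ of length $|v|$. Its left and right children are $v0$ and $v1$. Give each non-root node an independent vector $\theta_v\sim N(0,I_D)$, and set
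\[
\mu_{\rm root}=0,\qquad \mu_{vi}=\mu_v+\theta_{vi}/\sqrt L\quad(i=0,1).
\]
The input at time $t$ is $a_t=\mu_t$, which is standard Gaussian. Let $M_t$ be the state after $t$ inputs. The \emph{boundary data} of $v$ is
\[
B_v=(\mu_v,M_{\alpha_v},M_{\beta_v}).
\]

We need the following \emph{Markov property}. Given $B_v$, the vectors at strict descendants of $v$ are independent of all other vectors $\theta_w$ and of all states at times outside $(\alpha_v,\beta_v)$. To see this, condition on those other vectors. They determine $\mu_v$ and $M_{\alpha_v}$, and the descendants remain independent Gaussians. Conditioning further on $M_{\beta_v}$ restricts the descendants to an event that depends only on $B_v$. It also determines all later states.

For an internal node $v$, let $j_v=\mathrm I(\theta_{v0};B_v)$. Sums over $v$ below range over internal nodes, so $\sum_v|v|/T=L$.

\begin{lemma}\label{lem:info}
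$\sum_v\frac{|v|}{T}\,j_v\le2S$.
\end{lemma}
\begin{proof}
Fix a leaf $t$. Let $v_1,v_2,\dots$ be the ancestors of $t$ whose right subtree contains $t$, listed from the top down. Let $X_r$ consist of the vectors in the subtree rooted at $v_r0$, including its root. Let $R$ consist of all remaining vectors. These lie on the path to $t$ or to its right. The variables $R,X_1,X_2,\dots$ are independent, so the chain rule gives
\[
S\ \ge\ \sum_r\mathrm I(X_r;M_t\mid R,X_{<r})\ =\ \sum_r\mathrm I(X_r;M_t,R,X_{<r}).
\]
For $v=v_r$, the vector $\mu_v$ is a function of $R$, and $M_{\alpha_v}$ is a function of $(R,X_{<r})$. All inputs after time $t$ are functions of $R$, so $M_{\beta_v}$ is a function of $(M_t,R)$. By data processing, the $r$-th term is at least $j_v$. Now average over $t$. A node $v$ appears with probability $|v|/(2T)$.
\end{proof}

\begin{lemma}\label{lem:couple}
There are jointly distributed vectors $u,a_1,\dots,a_T,b_1,\dots,b_T$, each standard Gaussian, with the following properties. The vector $u$ is independent of $(a_t)$. The streams $(a_t)$ and $(b_t)$ almost surely lead to the same final state. Finally,
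\[
\E\ip{\bar b}{u}\ \ge\ D/2-2\sqrt{DS/L}.
\]
\end{lemma}
\begin{proof}
Let $(a_t)$ be as above. For each internal $v$, apply Fact~\ref{f:tal} to the conditional law of $\theta_{v0}$ given $B_v$. This gives a vector $\xi_v$, sampled from $(B_v,\theta_{v0})$ using fresh randomness, such that
\begin{equation}\label{eq:xi}
\xi_v\sim N(0,I),\qquad \xi_v\text{ is independent of }B_v,\qquad \E|\xi_v-\theta_{v0}|^2\le2j_v .
\end{equation}
Let $\kappa_v$ be the conditional law of $(B_{v0},B_{v1})$ given $(B_v,\xi_v)$.

\emph{The second stream.} Draw standard Gaussians $\zeta_0,\dots,\zeta_{L-1}$, independent of each other and of everything above. Put $u=L^{-1/2}\sum_i\zeta_i$. Set $B'_{\rm root}=B_{\rm root}$. Going down the tree, for each $v$ at depth $i$, sample
\[
(B'_{v0},B'_{v1})\sim\kappa_v(\,\cdot\mid B'_v,\zeta_i).
\]
All nodes at depth $i$ use the same $\zeta_i$. Let $b_t$ be the vector in $B'_t$.

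The variable $B'_v$ is generated without $\zeta_i$, so it is independent of $\zeta_i$. By induction and~\eqref{eq:xi}, $(B'_v,\zeta_i,B'_{v0},B'_{v1})$ has the same law as $(B_v,\xi_v,B_{v0},B_{v1})$. In particular, each $b_t$ is standard Gaussian.

This equality of laws also has two almost sure consequences. First, the two children of a node inherit its end states and agree on the middle state. So the construction assigns one state $M'_t$ to each time, with $M'_0=M_0$ and $M'_T=M_T$. Second, $(b_t,M'_{t-1},M'_t)$ is a valid transition, because $(a_t,M_{t-1},M_t)$ is. Hence $(b_t)$ ends in the state $M_T$.

\emph{The correlation.} Let $v$ have depth $i$, and let $t$ be a leaf below $v$. Each deeper $\zeta_{i'}$ is independent of $\zeta_i$ and of the boundary data generated before it. After averaging over the deeper vectors, the remaining steps toward $t$ follow the original conditional law of a child's data given its parent's. By the Markov property, $(\zeta_i,b_t)$ therefore has the same law as $(\xi_v,a_t)$. Writing $\bar a_v$ for the average of $a_t$ below $v$, we obtain
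\[
\E\ip{\bar b}{u}=\frac1{\sqrt L}\sum_v\frac{|v|}{T}\,\E\ip{\bar a_v}{\xi_v}.
\]
By~\eqref{eq:xi}, $\E\ip{\mu_v}{\xi_v}=0$. Moreover,
\[
\bar a_v-\mu_v=\frac1{\sqrt L}\sum_{w\text{ strictly below }v}\frac{|w|}{|v|}\,\theta_w .
\]
Thus $\E\ip{\bar a_v-\mu_v}{\theta_{v0}}=D/(2\sqrt L)$ and $\E|\bar a_v-\mu_v|^2\le D/L$. By Cauchy--Schwarz and~\eqref{eq:xi},
\[
\E\ip{\bar a_v}{\xi_v}\ge\frac1{\sqrt L}\Big(\frac D2-\sqrt{2Dj_v}\Big).
\]
The weights $|v|/(TL)$ sum to one. Jensen's inequality and Lemma~\ref{lem:info} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Define $\pi:\R^D\to\mathcal K^b$ block by block. For a block $g\in\R^{D_0}$, round $8g$ to the nearest integer vector, and replace the result by zero if it lies outside $\mathcal K$.

Let $g$ be standard Gaussian. Rounding preserves signs and at most doubles absolute values. By the contraction principle, the rounded vector has expected norm at most $16\,\E\|g\|_*$. By Markov's inequality, it is replaced with probability at most $10^{-5}$. Since $\E|g|^4\le3D_0^2$, a standard Gaussian $a\in\R^D$ satisfies
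\[
\E|\pi(a)-8a|^2\le D/4+64\sqrt{3\cdot10^{-5}}\,D\le D .
\]
Apply Lemma~\ref{lem:couple} to the algorithm that applies $\pi$ to each input and then runs the given algorithm. Since $S\le DL/64$, we have $\E\ip{\bar b}{u}\ge D/4$. Put $\Gamma=\frac1T\sum_t(\pi(b_t)-\pi(a_t))$. As $u$ is independent of $(a_t)$,
\[
\E\ip{\Gamma}{u}\ \ge\ 8\cdot D/4-\sqrt D\cdot\sqrt D\ =\ D .
\]
Hence $\E|\Gamma|^2\ge D$. Some outcome therefore has $|\Gamma|\ge\sqrt D$ and equal final states.
\end{proof}

\section{Low-Rank Approximation and Projection-Cost Preservation}
We use the assumptions of Theorem~\ref{thm:main}. The three problems are ordered by difficulty. Given a covariance sketch and the exact value of $\|A\|_F^2$, the quantity $\|A\|_F^2-\tr(P\widehat\Sigma)$ estimates $\|A-AP\|_F^2$ with error at most $\eps\tail(A)$. This solves PCP. Minimizing a PCP estimate over $P$ solves low-rank approximation with error $3\eps$. It thus suffices to prove lower bounds for low-rank approximation and upper bounds for covariance sketches.

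\subsection{Lower Bounds}
\begin{theorem}\label{thm:lralb}
Deterministic one-pass low-rank approximation requires $\Omega((dk/\eps)\log n)$ bits. Randomized algorithms, and also offline PCP data structures, require $\Omega(dk/\eps+dk\log n)$ bits. These bounds hold for entries bounded by $n^2$ and $\tail(A)\ge1$.
\end{theorem}

The randomized $\Omega(dk/\eps)$ bound is due to Woodruff~\cite{Woo14}, and the $\Omega(dk\log n)$ bound is a standard counting argument. We include proofs so that all bounds hold for the same class of inputs. As in~\cite{Woo14}, a few heavy rows at the end of the stream select the part of the input that must be revealed.

Let $d=\ell+s$ with $2k\le\ell\le s$, and let $q=\lceil\sqrt s\rceil$. Let $V=(V_1,\dots,V_T)$ be a sequence of integer $\ell\times s$ matrices. For a set $J\subset[\ell]$ of size $k$, let $A(V,J)$ consist of the rows of
\[
[\,qI_\ell\mid V_1\,],\ \dots,\ [\,qI_\ell\mid V_T\,],
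\]
followed by the rows $he_j$ for $j\in J$. The first block alone has $\ell$ singular values at least $q$, so the tail is at least $1$. A subscript $J$ selects the rows indexed by $J$.

\begin{lemma}\label{lem:gadget}
For every constant $C$ there are a constant $c>0$ and an integer $h=O(\sqrt{Ts})$ with the following property. Suppose $\ell\le ck/\eps$, and $\|V_t\|,\|V'_t\|\le C\sqrt s$ for all $t$. If one projection $P$ is a correct answer for both $A(V,J)$ and $A(V',J)$, then
\[
\|(\bar V-\bar V')_J\|_F\le\tfrac12\sqrt{ks}.
\]
\end{lemma}
\begin{proof}
Put $C_1=4+C^2$ and $\beta=C_1Ts$. Choose $h$ so that $\Lambda=h^2/\beta$ lies in $[48C_1,192C_1]$. Let $\Pi$ project onto the coordinates in $J$. Then
\[
H:=A(V,J)^\top A(V,J)/\beta=\Lambda\Pi+G,\qquad 0\preceq G\preceq I,\qquad\tr G\le\ell .
\]
In particular, the tail is at most $\beta\ell$.

Let $Q$ project onto the top $k$ eigenvectors of $H$. Their eigenvalues are at least $\Lambda$, and all others are at most $1$. Correctness of $P$ gives
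\[
ck\ge\eps\ell\ge\tr(H(Q-P))\ge\tfrac12(\Lambda-1)\|Q-P\|_F^2 ,
\]
so $\|Q-P\|_F\le2\sqrt{ck/\Lambda}$. Next, $\Lambda(I-Q)\Pi=(I-Q)(H-G)\Pi$ has rank at most $k$ and norm at most $2$. Hence $\|Q-\Pi\|_F=\sqrt2\,\|(I-Q)\Pi\|_F\le3\sqrt k/\Lambda$.

Write $[X,Y]=XY-YX$. From $[H,Q]=0$ we get
\[
[G,\Pi]=-\Lambda[\Pi,Q]-[G,Q-\Pi].
\]
Define $G'$ and $Q'$ from $V'$ in the same way. Subtracting the two identities yields
\[
\|[G-G',\Pi]\|_F\le2\Lambda\|Q-Q'\|_F+12\sqrt k/\Lambda\le\big(8\sqrt{c\Lambda}+12/\Lambda\big)\sqrt k .
\]
Up to sign, this commutator contains $(qT/\beta)(\bar V-\bar V')_J$ as a submatrix. Also $qT/\beta\ge1/(C_1\sqrt s)$. Since $12C_1/\Lambda\le1/4$, a small enough $c$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lralb}]
Fix a large constant $C$, and take $c\le1/2$ from Lemma~\ref{lem:gadget}. Let $\ell$ be the largest multiple of $k$ that is at most $ck/\eps$. For small $\eps$ we have $2k\le\ell\le d/2$. Shorter streams are padded with zero rows.

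\emph{Deterministic algorithms.} Let $T$ be the largest power of two with $\ell T+k\le n$, so $\log T=\Omega(\log n)$. Apply Theorem~\ref{thm:avg} with $b=1$ and the operator norm on $\ell\times s$ matrices. By Fact~\ref{f:gauss}, matrices in $\mathcal K$ have norm at most $C\sqrt s$. If $S\le\ell s\log_2T/64$, then two sequences $V,V'$ reach the same state and satisfy $\|\bar V-\bar V'\|_F^2\ge\ell s$. Let $J$ index the $k$ longest rows of $\bar V-\bar V'$. Then $\|(\bar V-\bar V')_J\|_F^2\ge ks$. The algorithm gives the same answer on $A(V,J)$ and $A(V',J)$, contradicting Lemma~\ref{lem:gadget}.

\emph{The term $dk/\eps$.} Take $T=1$ and a uniformly random sign matrix $V$. With probability $0.99$ its norm is at most $C\sqrt s$. Partition $[\ell]$ into $\ell/k$ sets $J$. Given the state after $V$, append the heavy rows for $J$. Then find any sign matrix of norm at most $C\sqrt s$ for which the output is correct. With probability $0.89$, Lemma~\ref{lem:gadget} shows that this recovers all but a $1/16$ fraction of the entries of $V_J$. By Fano's inequality, the state has $\Omega(ks)$ information about $V_J$, conditioned on the algorithm's random coins. The blocks $V_J$ are independent, so $S=\Omega(\ell s)$. The argument also applies to an offline PCP data structure, since the cost of the heavy rows can be added exactly.

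\emph{The term $dk\log n$.} Let $X$ be a $k\times(d-k-1)$ matrix whose entries are multiples of $10$ in $[0,n^2/d]$. Let $A_X$ consist of the rows of $[\,n^2I_k\mid X\mid0\,]$ and the row $e_d$. Then $\tail(A_X)=1$. Suppose $P$ is correct for both $X$ and $X'\ne X$. Some difference $y$ of corresponding rows has $|y|\ge10$, and its distance from the range of $P$ is at most $2\sqrt2$.

Let $P_X$ project onto the span of the first $k$ rows of $A_X$. Their singular values are at least $n^2$, so $\|P-P_X\|\le\sqrt2/n^2$. On the other hand, $y$ vanishes on the first $k$ coordinates and $\|X\|\le n^2$, which gives $|y-P_Xy|\ge|y|/\sqrt2$. These bounds are contradictory. So each answer is correct for at most one of the $n^{\Omega(dk)}$ matrices $X$. Fixing the random coins and counting states completes the proof.
\end{proof}

\subsection{Efficient Encoding for Positive Semidefinite Matrices}
We use two operations. The first rounds a matrix.

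\begin{lemma}[Quantization]\label{lem:quant}
Given $X\succeq0$ and $\eta>0$, one can encode a matrix $\mathsf{Quant}(X,\eta)\succeq0$ in $O(1+d\log\det(I+X/\eta))$ bits. It is within $O(\eta)$ of $X$ in operator norm, and its trace is at most $\tr X$.
\end{lemma}
\begin{proof}
Let $(\mu_i,v_i)$ be the orthonormal eigenpairs of $X$ with $\mu_i\ge\eta$. Put $m_i=\lfloor\mu_i/\eta\rfloor$ and $q=\lceil\sqrt d\rceil$. The matrix $X_1=\eta\sum_im_iv_iv_i^\top$ is within $\eta$ of $X$.

Round the entries of $qm_iv_i$ independently and without bias to an integer vector $z_i=qm_iv_i+f_i$. Let $V$ and $F$ have rows $v_i$ and $f_i$. By Fact~\ref{f:gauss}, $\|F\|=O(q)$ with probability at least $1/2$. Repeat until this holds. Then
\[
X_2:=\eta\sum_i\frac{z_iz_i^\top}{q^2m_i}
=X_1+\frac\eta q\big(V^\top F+F^\top V\big)+\frac{\eta}{q^2}F^\top\mathrm{diag}(1/m_i)F
\]
satisfies $\|X_2-X\|\le C\eta$ for an absolute constant $C$.

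Store each $m_i$ and $z_i$ with a self-delimiting code. Since $|z_i|=O(m_i\sqrt d)$, concavity of the logarithm bounds the cost of this pair by $O(d\log(1+\mu_i/\eta))$ bits. The encoded matrix is defined as the positive part of $X_2-C\eta I$. It is within $2C\eta$ of $X$. By Weyl's inequality, its ordered eigenvalues are at most those of $X$.
\end{proof}

The second operation reduces the rank without bias. Let $X=\sum_{i=1}^d\mu_iv_iv_i^\top\succeq0$ have trace at most $w$, let $r\ge1$ be an integer, and put $\lambda=w/r$. Let $R$ have columns $\sqrt{\min(\mu_i,\lambda)}\,v_i$. For a uniformly random $d\times r$ sign matrix $\Omega$, define
\[
\mathsf{Mix}(X,w,r)=X-RR^\top+\tfrac1rR\,\Omega\Omega^\top R^\top .
\]
This matrix is positive semidefinite. Its rank is at most $2r$, since at most $r$ eigenvalues exceed $\lambda$. Its trace is exactly $\tr X$, since $R^\top R$ is diagonal.

\begin{lemma}[Cancellation]\label{lem:mix}
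Let $X_1,\dots,X_N\succeq0$ have trace at most $w$, and let $Y_i=\mathsf{Mix}(X_i,w,r)$ use independent signs. Then
\[
\E\Big\|\sum_i(Y_i-X_i)\Big\|=O\Big(\frac wr\sqrt{N\log(2N)}\Big).
\]
\end{lemma}
\begin{proof}
The sum equals $\frac1r\sum_iR_i(\Omega_i\Omega_i^\top-rI)R_i^\top$, a quadratic form in the signs with no diagonal terms. Decouple it using Fact~\ref{f:gauss}. By Jensen's inequality, each of the two resulting families of signs can be replaced by Gaussians at the cost of a factor $\sqrt{\pi/2}$. The expectation is thus at most
\[
\frac{2\pi}{r}\,\E\Big\|\sum_iR_iG_iZ_i^\top\Big\|,\qquad Z_i=R_iG'_i ,
\]
where $G_i,G_i'$ are independent $d\times r$ standard Gaussian matrices.

Condition on the $Z_i$, and put $\rho=\max_i\|Z_i\|$. Consider the Gaussian process $\sum_ix^\top R_iG_iZ_i^\top y$, indexed by unit vectors $x,y$. Since $\|R_i\|^2\le\lambda$, its increments have variance at most
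\[
2\rho^2\sum_i|R_i^\top(x-x')|^2+2\lambda\sum_i|Z_i^\top(y-y')|^2 .
\]
This is the increment variance of $\sqrt2\rho\sum_i\ip{g_i}{R_i^\top x}+\sqrt{2\lambda}\sum_i\ip{g'_i}{Z_i^\top y}$, for independent standard Gaussians $g_i,g_i'$. By Sudakov--Fernique, the expected supremum is at most
\[
\sqrt2\,\rho\Big(\sum_i\|R_i\|_F^2\Big)^{1/2}+\sqrt{2\lambda}\Big(\sum_i\|Z_i\|_F^2\Big)^{1/2}.
\]
We have $\|R_i\|_F^2\le w$ and $\E\|Z_i\|_F^2\le rw$. Fact~\ref{f:gauss} and Gaussian concentration give $\E\rho\le2\sqrt w+\sqrt{2\lambda\ln N}$. Since $\lambda r=w$, the last display has expectation $O(w\sqrt{N\log(2N)})$.
\end{proof}

\subsection{Low-Rank Approximation in the Streaming Model}
We first sketch $\Sigma=\sum_yyy^\top$ with additive error, for a stream of vectors $y\in\gamma\Z^d$. The stream length, the entries and $1/\gamma$ are at most $\poly(n)$. Regard $yy^\top$ as $|y|^2/\gamma^2$ consecutive \emph{atoms}, each equal to $\gamma^2yy^\top/|y|^2$. Let $2\le\ell\le\poly(n)$ be a power of two.

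\medskip\noindent\textbf{Algorithm 1 (additive sketch).} Start with $H=0$. Epoch $e=0,1,\dots$ processes the next atoms of total trace $W=2^e\ell^2\gamma^2$, as follows.
\begin{enumerate}
\item Divide the epoch into $\ell^2$ consecutive chunks of equal trace. These are the leaves of a binary tree of depth $2\log_2\ell$.
\item Summarize a leaf by one of its atoms, chosen uniformly and rescaled to trace $W/\ell^2$.
\item When both children of a node at depth $j$ are complete, let $X$ be the sum of their summaries. Replace them by $\mathsf{Quant}(\mathsf{Mix}(X,w_j,r_j),\eta_j)$, where
\[
w_j=2^{-j}W,\qquad r_j=\lceil2^{-j/4}\ell\rceil,\qquad\eta_j=2^{-j/4}w_j/\ell .
\]
\item When the root is complete, with summary $X$, set $H\gets\mathsf{Quant}(H+X,W/\ell)$ and discard $X$.
\end{enumerate}
At the end of the stream, output the sum $\widetilde\Sigma$ of $H$ and the stored summaries of complete nodes.

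\begin{lemma}\label{lem:add}
Algorithm 1 uses $O(d\ell+d\log n)$ bits, and
\[
\E\|\widetilde\Sigma-\Sigma\|=O\big((\tr\Sigma+\ell^2\gamma^2)/\ell\big).
\]
\end{lemma}
\begin{proof}
Neither operation increases the trace. So a summary at depth $j$ has trace at most $w_j$, and the argument of $\mathsf{Quant}$ in Step 4 has trace at most $2W$.

\emph{Space.} At most one summary per depth waits for its sibling. The matrix $Y$ quantized at depth $j$ has rank at most $2r_j$. By concavity,
\[
\log\det(I+Y/\eta_j)\le2r_j\log\Big(1+\frac{w_j}{r_j\eta_j}\Big)\le2r_j\log(1+2^{j/2}).
\]
These summaries therefore take $O(d\ell\sum_j(j+1)2^{-j/4})=O(d\ell)$ bits in total. The matrix $H$ takes $O(d\ell)$ bits because $\log\det(I+Y/\eta)\le\tr Y/\eta$. The waiting leaf, the current leaf and the counters take $O(d\log n)$ bits.

\emph{Error.} The difference $\widetilde\Sigma-\Sigma$ is the sum of the changes made by all operations, minus the unfinished chunk. Which operations occur is determined by the input. We bound their contributions within one epoch.
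\begin{itemize}
\item The leaf errors are independent and have mean zero. Their sum has expected squared Frobenius norm at most $\ell^2(W/\ell^2)^2=(W/\ell)^2$. An unfinished chunk has norm at most $W/\ell^2$.
\item There are at most $2^j$ mixing operations at depth $j$. Condition on their inputs and apply Lemma~\ref{lem:mix}. Their total error has expected norm $O(2^{-j/4}\sqrt{j+1}\,W/\ell)$.
\item Quantization at depth $j$ contributes $O(2^j\eta_j)=O(2^{-j/4}W/\ell)$, and Step 4 contributes $O(W/\ell)$.
\end{itemize}
Summing over $j$ gives $O(W/\ell)$. The values of $W$ double, and the last is at most $\tr\Sigma+\ell^2\gamma^2$.
\end{proof}

\begin{theorem}\label{thm:lraub}
A covariance sketch can be computed in one pass with $O(dk/\eps+dk\log n)$ bits by a randomized algorithm. It can be computed with $O((dk/\eps)\log n)$ bits by a deterministic algorithm.
\end{theorem}
\begin{proof}
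Maintain a $2k\times d$ matrix $B$, initially zero, as in Frequent Directions. When row $a_t$ arrives, form $K=B^\top B+a_ta_t^\top$, which has rank at most $2k+1$. Let $\delta_t$ be its $(2k+1)$-st eigenvalue. Let $E_t$ be $\delta_t$ times the projection onto its top $2k+1$ eigenvectors. Choose the new $B$ so that $B^\top B=K-E_t$, and write $E_t$ as a sum of $2k+1$ matrices $yy^\top$. Round $B$ and these vectors to the grid $\gamma\Z$, and send the vectors to Algorithm 1.

Let $\Sigma$ be the matrix streamed to Algorithm 1, and let $E=\sum_tE_t$. All entries stay bounded by $\poly(n)$. So for $\gamma$ a small enough inverse polynomial, each of the identities
\[
A^\top A=B^\top B+E\qquad\text{and}\qquad E=\Sigma
\]
holds up to an error of nuclear norm at most $\tau:=\eps\tail(A)/(10k)$.

Let $P$ project onto the top $k$ right singular vectors of $A$. Then
\[
(2k+1)\sum_t\delta_t=\tr E=\tr(PE)+\tr((I-P)E)\le k\sum_t\delta_t+\tail(A)+\tau .
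\]
Thus $\tr E\le2(\tail(A)+\tau)$ and $\tr\Sigma\le3\tail(A)$. Take $\ell$ to be a large enough constant multiple of $k/\eps$, and decrease $\gamma$ so that $\ell^2\gamma^2\le\tail(A)$. By Lemma~\ref{lem:add} and Markov's inequality, $\widehat\Sigma=B^\top B+\widetilde\Sigma$ is a covariance sketch with probability $0.9$. Storing $B$ takes $O(dk\log n)$ bits.

The deterministic bound is that of Frequent Directions~\cite{GLPW16}. Keep $m=\lceil k+3k/\eps\rceil$ rows in $B$, and output $B^\top B$. (If $m\ge d$, store $A^\top A$ exactly.) The same calculation gives $\|E\|\le\sum_t\delta_t\le(\tail(A)+\tau)/(m+1-k)$, which suffices.
\end{proof}

Theorems~\ref{thm:lralb} and~\ref{thm:lraub} together prove Theorem~\ref{thm:main}.

\section{$(k,z)$-Clustering}
We encode vectors in groups of points and read them using two opposite centers per group. Similar configurations appear in the offline lower bounds of~\cite{CLSS22,ZTHH24}. Constants in this section depend on $z$.

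\begin{theorem}\label{thm:cluster}
Let $z\ge1$, $k\ge2$, $\eps\le\eps_0(z)$, $d\ge1/\eps^2$ and $n\ge(k/\eps^2)^2$. Any deterministic one-pass algorithm that outputs a clustering sketch for $n$ points uses $\Omega((dk/\eps^2)\log n)$ bits. This holds already for $\Delta=O(k\sqrt d)$.
\end{theorem}
\begin{proof}
Let $b=\lfloor k/2\rfloor$, $s=\lfloor d/2\rfloor$ and $\ell=\lfloor c/\eps^2\rfloor\le d/4$, for a small constant $c$. Let $T$ be the largest power of two with $b\ell T\le n$, so $\log T=\Omega(\log n)$. We use Theorem~\ref{thm:avg} with $b$ blocks and the operator norm on $\ell\times s$ matrices. Choose an integer $q=\Theta(\sqrt s)$ that bounds the norm on $\mathcal K$, and write $U=V/q$ for $V\in\mathcal K$.

Let $R$ be a large integer constant. A symbol $(V^1,\dots,V^b)$ generates the points
\[
(e_j,\ U^g_j,\ 10Rg)\in\R^{\ell+s+1},\qquad g\in[b],\ j\in[\ell],
\]
where $U^g_j$ is the $j$-th row of $U^g$. Scaling by $q$ and translating puts these points in $[\Delta]^d$. To reach exactly $n$ points, repeat the last symbol's points as needed; we account for this below.

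If the algorithm uses at most $b\ell s\log_2T/64$ bits, two sequences reach the same state. Their differences $\Gamma^g=\bar U^g-\bar U'^g$ satisfy
\[
\|\Gamma^g\|\le2,\qquad\sum_g\|\Gamma^g\|_F^2\ge c_1b\ell
\]
for an absolute constant $c_1>0$. Use the same padding points, taken from the first sequence, for both streams. Call the resulting point sets $X$ and $X'$.

Draw $\sigma\in\{\pm1\}^\ell$ uniformly and set $w^g=(\Gamma^g)^\top\sigma/\sqrt\ell$, so $|w^g|\le2$. Define $y^g_\pm=(R\sigma/\sqrt\ell,\ \pm w^g)$. Let $C_\pm$ consist of the $2b$ centers $(y^g_\pm,10Rg)$ and $(-y^g_\pm,10Rg)$. Every point is served by a center of its own group, at distance at most $2R$.

Fix one matrix $U=U^g$, and put $\tau_j=\ip{U_j}{w^g}$ and $\alpha_j=R\sigma_j/\sqrt\ell$. Note that $\sum_j\tau_j^2\le4$. The $j$-th point has cost
\[
\big(1+|U_j|^2+R^2+|w^g|^2-2|\alpha_j\pm\tau_j|\big)^{z/2}
\]
under $C_\pm$. The expression in parentheses is $R^2+O(R)$. By the mean value theorem, the cost under $C_-$ minus the cost under $C_+$ is
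\[
zR^{z-2}\big(1+O(1/R)\big)\big(|\alpha_j+\tau_j|-|\alpha_j-\tau_j|\big).
\]
The last factor equals $2\sigma_j\tau_j+O(\tau_j^2/|\alpha_j|)$, and its absolute value is at most $2|\tau_j|$. Summing over $j$ gives
\[
2zR^{z-2}\Big(\sum_j\sigma_j\tau_j+O(\sqrt\ell/R)\Big),\qquad\text{where}\quad
\E_\sigma\sum_j\sigma_j\tau_j=\frac{\ip{U}{\Gamma^g}}{\sqrt\ell}.
\]
Sum over groups and times, and subtract the same quantity for $X'$. The padding cancels. For large $R$, some $\sigma$ satisfies
\[
[\cost(X,C_-)-\cost(X,C_+)]-[\cost(X',C_-)-\cost(X',C_+)]\ \ge\ zR^{z-2}c_1\,bT\sqrt\ell .
\]
All four costs are at most $n(2R)^z\le2bT\ell(2R)^z$. One sketch is correct for both $X$ and $X'$, so the left side is $O(\eps\,bT\ell(2R)^z)$. This forces $\eps\sqrt\ell=\Omega(1)$, which is false for small enough $c$.
\end{proof}

\section{Subspace Embeddings}
Here we use nearly orthogonal vectors as addresses, as in the offline lower bound of~\cite{LWW21}. Each address stores one vector to be averaged. Constants in this section depend on $p$.

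\begin{theorem}\label{thm:lp}
For every $p>2$ there is $\eps_p>0$ such that the following holds for $\eps\le\eps_p$, $d\ge d_0(p)$ and $n\ge d^p$. Any deterministic one-pass algorithm that outputs an $L_p$ subspace sketch uses $\Omega(d^{p/2+1}\log n)$ bits, even for integer entries of magnitude $O(\sqrt d)$.
\end{theorem}
\begin{proof}
Let $s=\lfloor d/2\rfloor$, and let $\eta\in(0,1)$ be a small constant. There are $m=\Omega(\eta^ps^{p/2})$ vectors $c_1,\dots,c_m\in\{\pm1/\sqrt s\}^s$, with $m\le s^{p/2}$, such that
\[
\sum_{i\ne j}|\ip{c_i}{c_j}|^p\le\eta^p\qquad\text{for every }j .
\]
To find them, choose $2m$ vectors at random. By Khintchine's inequality, each sum has expectation at most $2m(p/s)^{p/2}$, which is at most $\eta^p/2$ for a suitable $m$. In some outcome at least $m$ of the sums are at most $\eta^p$. Keep those vectors.

Let $T$ be the largest power of two with $mT\le n$. We use Theorem~\ref{thm:avg} with $b=1$ and the $2\to p$ norm on $m\times s$ matrices. By Fact~\ref{f:gauss}, this norm is at most $q=\Theta(\sqrt s)$ on $\mathcal K$, with a constant independent of $\eta$. A symbol $V$ generates the integer rows $(\sqrt s\,c_i,V_i)$ for $i\in[m]$, and we pad the stream with zero rows. After rescaling the columns, the rows are $(c_i,U_i)$, where $U=V/q$ and $\|U\|_{2\to p}\le1$.

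If the algorithm uses at most $ms\log_2T/64$ bits, two sequences reach the same state and satisfy $\|\bar V-\bar V'\|_F^2\ge ms$. So some row $j$ of $\Gamma=\bar U-\bar U'$ has $|\Gamma_j|\ge c_1$, with $c_1>0$ independent of $\eta$.

Query $x=(c_j,\eta w)$, where $w=\Gamma_j/|\Gamma_j|$. Within the rows generated by one symbol, those with $i\ne j$ contribute at most $(2\eta)^p$ in total, by the triangle inequality in $\ell_p$. The symbol therefore contributes
\[
|1+\eta\ip{U_j}{w}|^p+O(\eta^p)=1+p\eta\ip{U_j}{w}+O(\eta^2).
\]
Both streams have cost $O(T)$. Their costs differ by at least $T(p\eta c_1-O(\eta^2))$, which is $\Omega(T)$ for a small enough constant $\eta$. For small $\eps_p$, one sketch cannot be correct for both.
\end{proof}

\end{document}
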